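\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
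\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Gbar}{\overline{G}}
\newcommand{\Wbar}{\overline{W}}
\newcommand{\eps}{\varepsilon}

\title[527 fibrations in all characteristics]{527 fibrations and the moduli of Enriques surfaces in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brandhorst and Gonz\'alez-Alonso proved that a complex Enriques surface carries 527 elliptic fibrations up to isomorphism, if each one is weighted by the ramification degree of a forgetful map of moduli spaces. We prove this theorem over $\Spec\ZZ$, and hence in every characteristic, including two. To this end we construct normal quasi-projective coarse moduli schemes over $\ZZ$ for Enriques surfaces with a nef class of any given type. They are all quotients of a single Galois cover with group $O^+_{10}(\FF_2)$, whose inertia groups are the Vinberg groups. Their geometric fibers are irreducible, except in characteristic two, where there are two components. It follows that general classical and general supersingular Enriques surfaces in characteristic two have exactly 527 elliptic fibrations up to isomorphism.
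\end{abstract}

\maketitle

\section{Introduction}
Throughout, $k$ is an algebraically closed field of arbitrary characteristic $p\geq 0$. By an Enriques surface we mean a smooth proper connected surface $Y/k$ with numerically trivial canonical class and $b_2(Y)=10$. For $p=2$ its \emph{type} is classical, ordinary or supersingular according as $\Pic^\tau_Y$ is $\ZZ/2$, $\mu_2$ or $\alpha_2$. For $p\neq2$ there is only one type. The surface is nodal if it contains a smooth rational curve, and unnodal otherwise. Its genus one fibrations, which may be quasi-elliptic for $p=2$, correspond via their half fibers to the primitive nef isotropic classes $f\in S_Y:=\Num(Y)$. Isomorphism classes of fibrations correspond to $\Aut(Y)$-orbits of such classes.

Barth and Peters \cite{BP83} found $527$ orbits on a very general complex Enriques surface. Martin \cite{Mar19a} obtained the same number on a general Enriques surface over $k$, assumed ordinary if $p=2$. Brandhorst and Gonz\'alez-Alonso \cite[Theorem 1.1]{BG24} showed that \emph{every} complex Enriques surface has $527$ orbits, once $f$ is counted with the ramification degree at $[Y,f]$ of the forgetful map
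\[\cP^e_0\colon \M_{En,e}\to\M_{En},\qquad [Y,f]\mapsto[Y].\]
They computed this degree as the length of an orbit in $S_Y\otimes\FF_2$. These orbit lengths still add up to $527$ for odd $p$ \cite[Theorem 5.4]{BG24} and, by recent work of Brandhorst, Martin and Schnieders \cite[Corollary 3.8]{BMS26}, for $p=2$.

In positive characteristic, however, both papers take the orbit length as the definition of the weight. The existence and geometry of the moduli space are left open in \cite[Remark 1.3]{BG24}. The complex construction uses periods, and the stack of all Enriques surfaces is not even quasi-separated \cite{Lie15}. Our main result is that the full complex statement holds over the integers.

\begin{theorem}\label{thm:main}
Enriques surfaces $Y$ and pairs $(Y,f)$ have coarse moduli schemes $\M_{En}$ and $\M_{En,e}$ over $\ZZ$. They are integral and normal, and flat and quasi-projective of relative dimension $10$ over $\ZZ$. The forgetful map $\cP^e_0$ is finite of degree $527$ and generically \'etale in every characteristic.

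Every Enriques surface $Y/k$ has exactly $527$ isomorphism classes of genus one fibrations, counted with the ramification degree $r_f$ of $\cP^e_0$ at $[Y,f]$.
\end{theorem}

Here a finite morphism has \emph{ramification degree} $r$ at a geometric point if the induced morphism of strict henselizations is \'etale of degree $r$ over every generic point of its target. For normal complex varieties this is the usual local degree.

Let $\aut(Y)$ be the image of $\Aut(Y)$ in $O(S_Y)$, and $W(Y)$ the group generated by the reflections in smooth rational curves. Following \cite{BG24}, the image $\Gbar_Y$ of $G_Y:=W(Y)\rtimes\aut(Y)$ in $O(S_Y\otimes\FF_2)$ is called the \emph{Vinberg group}.

\begin{proposition}\label{prop:main}
Both $\cP^e_0$ and its fiber $\cP^e_0\otimes k$ have ramification degree $r_f=\#(\Gbar_Y\cdot\overline f)$ at $[Y,f]$, where $\overline f$ is the class of $f$ in $S_Y\otimes\FF_2$.
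\end{proposition}

The same holds for nef classes of any type $h\in E_{10}$, see Theorem \ref{thm:branch}. Let $v$ be the Weyl vector of $E_{10}$, let $\Wbar=O(E_{10}\otimes\FF_2)$, and let $\Wbar_h\subseteq\Wbar$ be the image of the stabiliser of $h$.

\begin{theorem}\label{thm:general}
Let $h\in E_{10}$ lie in the Vinberg chamber.
\begin{enumerate}
\item[(a)] Numerically $h$-quasi-polarized Enriques surfaces have a coarse moduli scheme $\M_{En,h}$ over $\ZZ$. It is integral and normal, flat and quasi-projective of relative dimension $10$ over $\ZZ$, and quasi-affine over $\ZZ[\frac12]$.
\item[(b)] The group $\Wbar$ acts on $\M_{En,v}$, freely on an open subset which is dense in every fiber, and $\M_{En,h}=\M_{En,v}/\Wbar_h$.
\item[(c)] The fiber $\M_{En,h}\otimes k$ is irreducible if $p\neq2$. It has exactly two irreducible components if $p=2$.
\end{enumerate}
\end{theorem}

Part (b) answers, for coarse moduli spaces, the question of \cite[Remark 9.6]{BG24} whether $\M_{En,v}\to\M_{En,h}$ remains Galois in positive characteristic. Part (c) extends Liedtke's result for Cossec--Verra polarizations \cite{Lie15} to all $h$. The proof also settles the two types not covered by \cite[Theorem B]{Mar19a}.

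\begin{corollary}\label{cor:general}
Let $p=2$ and let $Y$ be a general classical or a general supersingular Enriques surface. Then $Y$ is unnodal, $\aut(Y)$ is the $2$-congruence subgroup of the Weyl group of $S_Y$, and $Y$ has exactly $527$ isomorphism classes of elliptic fibrations.
\end{corollary}

The main step of the proof is Theorem \ref{thm:ample}: the scheme $\M_{En,v}$ carries an ample divisor supported in characteristic two. Each simple reflection of $E_{10}$ acts on $\M_{En,v}$ away from one divisor and preserves this ample divisor. This allows us to spread the Galois action from $\CC$ to $\Spec\ZZ$.

Ampleness is proved by geometric invariant theory, applied to Liedtke's model \cite{Lie15} of the canonical double cover as an intersection of three quadrics. We use a product of two resultants, which over $\CC$ was related to the Borcherds $\Phi$-function by Kawaguchi, Mukai and Yoshikawa \cite{KMY18}. Stability comes from a discrepancy computation modelled on Odaka's proof of K-stability for Calabi--Yau varieties \cite{Oda12}. Quasi-affineness over $\CC$ is due to Borcherds \cite{Bor96}, with an algebraic approach by Pappas \cite{Pap08}. Stacks of Enriques surfaces with a chosen chamber appear in \cite{EHS12} and \cite[Section 7]{She17}.

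\subsection*{Plan of the paper}
Section \ref{sect:prelim} collects the facts we use. In Section \ref{sect:git} we prove the stability of the three-quadric models. Section \ref{sect:weyl} constructs $\M_{En,v}$, and Section \ref{sect:action} the action of $\Wbar$ on it. In Section \ref{sect:monodromy} we study this action on the fibers over $\Spec\ZZ$. Section \ref{sect:forgetful} treats the forgetful maps and concludes the proofs.

\section{Preliminaries and Notation.}\label{sect:prelim}
All base schemes are locally noetherian. A subscript $k$, $\QQ$ or $\CC$ denotes base change.

\subsection{The Vinberg lattice}
The lattice $E_{10}$ has a basis $e_1,\dots,e_{10}$ with $e_i^2=-2$, $e_i.e_{i+1}=1$ for $i\leq8$, $e_7.e_{10}=1$, and all other products zero. The reflections $s_i(x)=x+(x.e_i)e_i$ generate the group $W$ of isometries preserving the positive cone. The \emph{Vinberg chamber} $C=\{x\mid x.e_i\geq0\text{ for all }i\}$ is a fundamental domain for $W$; see \cite[Section 2.1]{BG24}. We write $W_h$ for the stabiliser of $h$. In terms of the dual basis, set
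\[v=e_1^\vee+\dots+e_{10}^\vee,\qquad e=e_1^\vee,\qquad c=e_9^\vee.\]
The Weyl vector $v$ is orthogonal to no root, and $e$ is primitive and isotropic. We have $c^2=4$, and the minimum of $|c.f|$ over all isotropic $f\neq0$ in $E_{10}$ is $c.e=2$. The group $W_c=W(D_9)$ is finite.

A bar denotes reduction modulo $2$. The image $\Wbar$ of $W$ is the full orthogonal group $O^+_{10}(\FF_2)$ of the quadratic form $x^2/2 \bmod 2$. It is transitive on the $527$ nonzero isotropic vectors, among which are $\overline e$ and $\overline c$. The group $W_e\cong E_8\rtimes W(E_8)$ surjects onto the stabiliser $\FF_2^8\rtimes O_8^+(\FF_2)$ of $\overline e$. Hence $[\Wbar:\Wbar_e]=527$.

The group $\Wbar$ is almost simple. Its socle $\Omega=\Omega^+_{10}(2)$ has index $2$ and contains no reflection. The list of maximal subgroups of $\Omega$ in \cite[Chapter 8]{BHR13} gives the following.

\begin{lemma}\label{lem:group}
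A subgroup of $\Wbar$ whose order is divisible by $17\cdot31$ contains $\Omega$.
\end{lemma}

\subsection{Enriques surfaces}
A \emph{family} of Enriques surfaces is a smooth proper algebraic space $Y\to S$ whose geometric fibers are Enriques surfaces. We use the following known results.
\begin{enumerate}
\item[(E1)] One has $\omega_Y^{\otimes2}\cong\cO_Y$. A nef and big line bundle $\cL$ has no higher cohomology, so $h^0(\cL)=1+\cL^2/2$. The group $W(Y)$ permutes the chambers cut out by its reflections simply transitively, and the ample cone is one of them. A $W(Y)$-orbit in $S_Y$ contains at most one nef class. See \cite[Chapters 1 and 2]{CDL25}.
\item[(E2)] For the tangent sheaf, $h^0(\Theta_Y)=h^2(\Theta_Y)=:d$ and $h^1(\Theta_Y)=10+2d$. If $d\neq0$, then $p=2$, and either $Y$ is supersingular, or $Y$ is classical and nodal with non-normal canonical cover. See \cite[Theorem 1.4.10]{CDL25} and \cite{ES04}.
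\item[(E3)] In a family, $T=\Pic^\tau_{Y/S}$ is finite locally free of order $2$, and $\Num_{Y/S}=\Pic_{Y/S}/T$ is an \'etale local system with fiber $E_{10}$; see \cite{Lie15,Sch23}. Locally in the fppf topology of $S$, the inclusion $T\subseteq\Pic_{Y/S}$ defines a torsor $\pi\colon\widetilde Y\to Y$ under the Cartier dual $T^D$, unique up to local isomorphism \cite[Proposition 6.2.1]{Ray70}. This is the \emph{canonical cover}.
\end{enumerate}
A \emph{marking} of $Y$ is an isometry $\varphi\colon E_{10}\to S_Y$ respecting the positive cones. We call it \emph{ample} if $\varphi(v)$ is ample, or equivalently if $\varphi(C)$ lies in the nef cone. A \emph{Cossec--Verra polarization} is a nef line bundle of class $\varphi(c)$ for some marking $\varphi$.
\begin{enumerate}
\item[(E4)] Let $\cL$ be a Cossec--Verra polarization on $Y/k$. Then $\pi^*\cL$ is globally generated and maps $\widetilde Y$ birationally onto a complete intersection $X\subseteq\PP^5$ of three quadrics. The group scheme $T^D$ acts freely on $X$. The quotient is the surface with rational double points obtained from $Y$ by contracting the curves orthogonal to $\cL$. See \cite[Section 3]{Lie15}.
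\end{enumerate}

\subsection{Group schemes of order two}
Let $T$ be a locally free group scheme of order $2$ over $S$, and $\I$ its augmentation ideal, a line bundle on $S$. By \cite{TO70}, for a local generator $\eps$ of $\I$ there are functions $a,b$ with
\[ab=2,\qquad \cO_T=\cO_S[\eps]/(\eps^2-b\eps),\]
and the comultiplication is $\eps\mapsto\eps\otimes1+1\otimes\eps-a\,\eps\otimes\eps$. Conversely, any $a,b$ with $ab=2$ define such a group scheme. Changing the generator replaces $(a,b,\eps)$ by $(u^{-1}a,ub,u\eps)$. Thus $a\eps$ is a global section of $\I$, and it vanishes nowhere over $\ZZ[\frac12]$. For $p=2$ the three types correspond to $b\neq0$, to $a\neq0$ and to $a=b=0$.

A representation of $T^D$ is a module with an operator $\eps$ such that $\eps^2=b\eps$. Its invariants are $\ker\eps$. On products the operator acts by
\begin{equation}\label{eq:leibniz}
\eps(xy)=\eps(x)y+x\eps(y)-a\,\eps(x)\eps(y).
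\end{equation}
The quadrics in the next lemma go back to \cite[Section 3]{BM76}.

\begin{lemma}\label{lem:quadrics}
Let $V$ be a free $\cO_T$-module with basis $y_1,y_2,y_3$, and set $x_i=(b-\eps)y_i$. The invariants in $\Sym^2_{\cO_S}V$ form a direct summand of rank $12$ with basis
\[x_ix_j\ \ (i\leq j),\qquad y_i^2-ax_iy_i,\qquad x_iy_j+x_jy_i-by_iy_j\ \ (i<j).\]
\end{lemma}
\begin{proof}
The $x_i,y_i$ form an $\cO_S$-basis of $V$ with $\eps x_i=0$ and $\eps y_i=by_i-x_i$. By \eqref{eq:leibniz},
\[\eps(x_iy_j)=bx_iy_j-x_ix_j,\qquad \eps(y_iy_j)=x_iy_j+x_jy_i-ax_ix_j.\]
Hence the twelve quadrics are invariant. The nine monomials $x_iy_j$ $(i\leq j)$ and $y_iy_j$ $(i<j)$ complete them to a basis. The images of these nine under $\eps$ are linearly independent: compare first the coefficients of $x_jy_i$ for $i<j$, then those of $x_ix_j$.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $\pi\colon X\to Y$ be a $T^D$-torsor. Then $b-\eps\colon\pi_*\cO_X\to\cO_Y$ generates the relative dualizing sheaf $\omega_{X/Y}$.
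\end{lemma}
\begin{proof}
We may assume that the torsor is trivial. Then $\pi_*\cO_X=\cO_Y[w]/(w^2-aw)$ with $\eps w=bw-1$. The map $b-\eps$ sends $1,w,w^2$ to $b,1,a$. So the associated bilinear form has determinant $ab-1=1$.
\end{proof}

\section{Stability of Cossec--Verra models}\label{sect:git}
In this section we show that the surfaces in (E4) are stable. For $p=2$ they need not be normal. We therefore include the group action in the data and compute on the quotient.

\subsection{The parameter space}
Let $V=\ZZ^6$ and $\PP^5=\Proj\Sym V$. Let $Z_0$ be the affine $\ZZ$-scheme of tuples $z=(a,b,\eps,Q)$, where $\eps\in\mathrm{End}(V)$ and $Q=(Q_1,Q_2,Q_3)\in(\Sym^2V)^3$, subject to
\[ab=2,\qquad\eps^2=b\eps,\qquad{\textstyle\bigwedge^4}\eps=0,\qquad\eps(Q_i)=0.\]
Here $\eps$ acts on quadrics by \eqref{eq:leibniz}. The group scheme $T^D$ attached to $(a,b)$ acts on $X_z=\{Q_1=Q_2=Q_3=0\}\subseteq\PP^5$. The group $\bG=\SL_6\times\GL_3\times\Gm$, of dimension $45$, acts on $Z_0$ by
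\[(g,\gamma,u)z=(u^{-1}a,\ ub,\ ug\eps g^{-1},\ \gamma(gQ)),\]
where $\gamma$ forms linear combinations of the three quadrics. Let $Z\subseteq Z_0$ be the locus where $\rk\eps=3$ and $X_z$ misses the two planes given by the subspaces $\im\eps^\vee$ and $\ker\eps^\vee$ of $V^\vee$.

\begin{lemma}\label{lem:resultant}
There is a regular function $R$ on $Z_0$ with $Z=\{R\neq0\}$, and on geometric points
\begin{equation}\label{eq:weight}
R((g,\gamma,u)z)=u^{24}\det(\gamma)^8R(z).
\end{equation}
In particular, $Z$ is an affine open subscheme. Over $Z$, the $X_z$ form a flat family of complete intersection surfaces on which $T^D$ acts freely.
\end{lemma}
\begin{proof}
Restrict the $Q_i$ to the span of three vectors of $V^\vee$ and take the resultant of the three ternary quadrics obtained. It is $\SL_3$-invariant, hence a form $\mathrm{Ch}_Q(\xi)$ of degree $8$ in the exterior product $\xi$ of the three vectors. Replacing $Q$ by $\gamma Q$ multiplies it by $\det(\gamma)^4$. The product $\mathrm{Ch}_Q(\xi)\mathrm{Ch}_Q(\xi')$ has bidegree $(8,8)$. So it can be written as a form of degree $8$ in $\xi\otimes\xi'$, whose coefficients are integral polynomials in $Q$.

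Using the volume form of $V$, view $\bigwedge^3\eps^\vee$ as an element of $\bigwedge^3V^\vee\otimes\bigwedge^3V^\vee$, and let $R(z)$ be the value of our form on it. This tensor is zero if $\rk\eps<3$. If $\rk\eps=3$, it equals $\xi\otimes\xi'$ for Pl\"ucker vectors $\xi$ of $\im\eps^\vee$ and $\xi'$ of $\ker\eps^\vee$. This proves the claims about $R$.

A closed subscheme of $\PP^5$ that misses a plane has dimension at most $2$. Hence $X_z$ is a complete intersection for $z\in Z$, and the family is flat. A geometric point of $\PP^5$ has nontrivial stabiliser in $T^D$ only if it is an eigenline of $\eps^\vee$. Such a line lies in $\ker\eps^\vee$ or in $\im\eps^\vee$, so the action on $X_z$ is free.
\end{proof}

For a type $\theta$ let $Z^\theta\subseteq Z_k$ be the locus where $T$ has type $\theta$. Set $n_\theta=9$ for the supersingular type and $n_\theta=10$ otherwise.

\begin{lemma}\label{lem:bertini}
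The locus $Z^\theta$ is irreducible of dimension $45+n_\theta$. For general $z\in Z^\theta$ the quotient $X_z/T^D$ is smooth.
\end{lemma}
\begin{proof}
The triples $(a,b,\eps)$ of type $\theta$ with $\rk\eps=3$ form one $\bG$-orbit. It has dimension $18$ in the supersingular case and $19$ otherwise. For such a triple $V_k$ is free over $\cO_T$. By Lemma \ref{lem:quadrics}, $Z^\theta$ is open in a vector bundle of rank $36$ over this orbit. It is nonempty because the invariant quadrics have no common zero.

Remove the two planes from $\PP^5$ and divide by $T^D$. If $b=0$, the quotient is covered by the charts $x_i\neq0$. On the chart $x_1=1$ it has coordinates
\[x_2,\quad x_3,\quad y_1^2-ay_1,\quad y_2+x_2y_1,\quad y_3+x_3y_1.\]
If $b\neq0$, put $x_i'=\eps y_i$. The invariant quadrics are spanned by the $x_ix_j$ and $x_i'x_j'$, and the quotient is covered by the charts $x_ix_j'\neq0$. On $x_1x_1'\neq0$ it has coordinates $x_2/x_1$, $x_3/x_1$, $x_2'/x_1'$, $x_3'/x_1'$, $(x_1'/x_1)^2$. In both cases the quotient is smooth, and the invariant quadrics define an unramified morphism from it to $\PP^{11}$. Bertini's theorem gives the second claim.
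\end{proof}

\subsection{One-parameter subgroups}
We call $z\in Z(k)$ an \emph{Enriques point} if $X_z/T^D$ has at most rational double points and its minimal resolution is an Enriques surface.

\begin{theorem}\label{thm:stable}
Let $z$ be an Enriques point, and let $\lambda(t)=(g(t),\gamma(t),t^m)$ be a nontrivial one-parameter subgroup of $\bG_k$. If $\lim_{t\to0}\lambda(t)z$ exists in $Z$, then $m<0$.
\end{theorem}
\begin{proof}
Put $X=X_z$ and $Y'=X/T^D$, and let $Y$ be the minimal resolution of $Y'$. The morphism $\Aff^1\to Z$ extending $t\mapsto\lambda(t)z$ gives a flat family $\X\subseteq\PP^5\times\Aff^1$ with a free action of a group scheme of order two. Let $\pi\colon\X\to\Y$ be the quotient torsor. Then $\Y$ is flat and projective over $\Aff^1$, and Gorenstein by flat descent. The matrices $g(t)$ identify $\X$ and $\Y$ over $\Gm$ with $X\times\Gm$ and $Y'\times\Gm$. In particular $\Y$ is integral. Since $R$ does not vanish at the limit, \eqref{eq:weight} gives $\det\gamma(t)=t^{-3m}$.

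\emph{Step 1: a generator of $\omega_{\Y/\Aff^1}^{\otimes2}$.}
Let $\rho$ be the generator of $\omega_X$ obtained as the residue along $Q_1,Q_2,Q_3$ of the standard twisted volume form on $\PP^5$. The same recipe gives a generator of $\omega_{\X/\Aff^1}$. In our trivialization over $\Gm$ the equations of $\X$ are $\gamma(t)Q$, and $\det g(t)=1$. So this generator is $\det\gamma(t)^{-1}\rho=t^{3m}\rho$.

By Lemma \ref{lem:trace}, $\tau=b-\eps$ generates $\omega_{X/Y'}$, and $t^m\tau$ generates $\omega_{\X/\Y}$. Hence $t^{2m}\rho/\tau$ generates $\pi^*\omega_{\Y/\Aff^1}$. Let $\eta$ be the norm of $\rho/\tau$. It generates $\omega_{Y'}^{\otimes2}$, and hence $\omega_Y^{\otimes2}$. Taking norms, we find that
\begin{equation}\label{eq:generator}
t^{4m}\eta\ \text{ generates }\ \omega_{\Y/\Aff^1}^{\otimes2}.
\end{equation}

\emph{Step 2: $m\leq0$.}
We identify relative and absolute dualizing sheaves by means of $dt$. Let $\nu\colon\Y^\nu\to\Y$ be the normalization and $F$ a component of its fiber over $0$. Let $c_F\geq0$ be the order of the conductor ideal $\mathfrak c$ along $F$. By properness, the birational map $\Y^\nu\dashrightarrow Y\times\Aff^1$ is defined at the generic point of $F$. Let $j_F\geq0$ be the order of its Jacobian determinant there.

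As $\eta$ generates $\omega^{\otimes2}_{Y\times\Aff^1}$, it has order $2j_F$ along $F$ as a section of $\omega_{\Y^\nu}^{\otimes2}$. By duality $\omega_{\Y^\nu}=\mathfrak c\cdot\nu^*\omega_\Y$. Comparing with \eqref{eq:generator} gives
\[-4m\ord_F(t)=2j_F+2c_F.\]
Thus $m\leq0$.

\emph{Step 3: the case $m=0$.}
Now $c_F=j_F=0$ for every $F$. The vanishing of the $c_F$ shows that $\Y$ is regular in codimension one, hence normal. The vanishing of $j_F$ shows that $\Y\dashrightarrow Y\times\Aff^1$ is \'etale, hence a local isomorphism, at the generic point of $F$. Therefore the central fiber $\Y_0$ is a prime divisor, and $\Y$ and $Y'\times\Aff^1$ are isomorphic in codimension one. The norms of $\cO(1)$ are ample line bundles on these two varieties. They agree over $\Gm$, hence in codimension one, because the central fiber is prime and principal. So their section rings coincide, and the trivialization extends to $\Y\cong Y'\times\Aff^1$.

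Consequently the action of $\Gm$ on $\X_0$ through $g(t)$ induces the trivial action on $\Y_0\cong Y'$. The torsor $\X_0\to Y'$ is nontrivial, since the complete intersection $\X_0$ has only constant functions. It has no rational section either, because it is finite and $Y'$ is normal. So $\X_0$ is integral and has at most two automorphisms over $Y'$. Hence $\Gm$ acts trivially on $\X_0$. As $\X_0$ spans $\PP^5$, the matrices $g(t)$ are scalar, and $\det g(t)=1$ forces $g(t)=1$.

Finally, $\gamma(t)Q$ has a limit and the $Q_i$ are linearly independent. So the weights of $\gamma$ are nonnegative. Their sum is $-3m=0$. Thus $\lambda$ is trivial, a contradiction.
\end{proof}

Let $\cA_n$ be the module of functions on $Z$ that transform under $\bG$ by the character $u^{-n}$. Then $\cA=\bigoplus_{n\geq0}\cA_n$ is the ring of invariants of $Z\times\Aff^1$, where $\bG$ acts on $\Aff^1$ through $u$, as in \cite{Kin94}. By Seshadri's theorem \cite{Ses77}, $\cA$ is finitely generated over $\ZZ$, and two $k$-points of $Z\times\Aff^1$ have the same image in $\Spec\cA$ if and only if their orbit closures meet. In particular $P:=\Proj\cA$ is quasi-projective over $\ZZ$.

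\begin{corollary}\label{cor:git}
Enriques points have finite stabilisers, and the natural map $Z\dashrightarrow P$ is defined at them. Two Enriques points with the same image in $P$ lie in the same $\bG$-orbit.
\end{corollary}
\begin{proof}
Let $z$ be an Enriques point and $w\in k^\times$. By Theorem \ref{thm:stable}, no nontrivial one-parameter subgroup has a limit at $(z,w)$. By the Hilbert--Mumford criterion, $(z,w)$ has a closed orbit and a finite stabiliser. So its image in $\Spec\cA$ differs from that of $(z,0)$. This means that some element of positive degree does not vanish at $z$. If Enriques points $z,z'$ have the same image in $P$, then $(z,1)$ and some $(z',w)$ with $w\neq0$ have the same image in $\Spec\cA$. Both orbits are closed, so they coincide.
\end{proof}

\section{The moduli space of Weyl polarized Enriques surfaces}\label{sect:weyl}
In this section we construct the scheme that will turn out to be $\M_{En,v}$. Let $\N$ be the stack over $\ZZ$ of families $Y\to S$ together with a fiberwise ample marking $\varphi\colon(E_{10})_S\to\Num_{Y/S}$. We keep the notation $\I$ for the augmentation ideal of $\Pic^\tau$, now a line bundle on $\N$.

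\begin{lemma}\label{lem:coarse}
The stack $\N$ is algebraic, of finite type over $\ZZ$, and has finite diagonal. It has a coarse moduli space $N$, which is a separated algebraic space of finite type over $\ZZ$.
\end{lemma}
\begin{proof}
Since $\Pic^\tau$ is killed by $2$, the class $\varphi(2v)$ lifts canonically to $\Pic_{Y/S}$. A fixed multiple of it is very ample on all fibers. The usual construction with Hilbert schemes, together with (E1) and (E3), shows that $\N$ is algebraic of finite type with affine diagonal. Enriques surfaces are not ruled, so the diagonal is proper by the theorem of Matsusaka and Mumford \cite{MM64}. Now apply the Keel--Mori theorem \cite{KM97}.
\end{proof}

The map $\N\to N$ is a universal homeomorphism, and the direct image of $\cO_\N$ is $\cO_N$.

\subsection{An ample divisor}
Let $\N'\to\N$ parametrize the lifts $\cL$ of $\varphi(c)$ to $\Pic_{Y/S}$. It is a torsor under $\Pic^\tau$, hence finite locally free of degree $2$.

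\begin{proposition}\label{prop:toP}
There is a morphism $\kappa\colon\N'\to P$ with $\kappa^*\cO_P(n)\cong\I^{\otimes n}$ for sufficiently divisible $n$. The image of a geometric point $(Y,\varphi,\cL)$ determines $(Y,\cL)$ up to isomorphism. In particular, each geometric fiber of $\kappa$ contains only finitely many isomorphism classes.
\end{proposition}
\begin{proof}
Take an object over $S$, with structure map $q\colon Y\to S$. Locally in the fppf topology, choose a line bundle representing $\cL$, a canonical cover $\pi$ and a generator $\eps$ of $\I$. The sheaf $\pi_*\pi^*\cL$ is invertible over $\cO_Y\otimes\cO_T$. As a line bundle on $Y\times_ST$, it is numerically equivalent to $\cL$ on every fiber over $T$. By (E1), $V=q_*\pi_*\pi^*\cL$ is locally free of rank $3$ over $\cO_T$, compatibly with base change.

Multiplication maps the rank $12$ bundle of invariants in $\Sym^2V$ to the rank $9$ bundle $q_*\cL^{\otimes2}$. By (E4) the kernel has dimension at most $3$ on each fiber. So the map is surjective, and its kernel is a subbundle of rank $3$ which cuts out the surfaces $X$ of (E4). Bases of $V$ and of this kernel define a point $z\in Z_0(S)$. The action on $X$ is free, while both planes consist of fixed points. Hence $z\in Z(S)$, and its geometric points are Enriques points.

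Other choices change $z$ locally by $\GL_6\times\GL_3\times\Gm$. Scalars in $\GL_6$ act like scalars in $\GL_3$, so locally $z$ changes by $\bG$. Therefore every $\alpha\in\cA_n$ gives a well-defined section $\alpha(z)\eps^{\otimes n}$ of $\I^{\otimes n}$. By Corollary \ref{cor:git} these sections define $\kappa$, and the image of a geometric point determines the orbit of $z$. From this orbit we recover $Y$ as the minimal resolution of $X_z/T^D$, and $\cL$ by descent from $\cO(1)$. Given $(Y,\cL)$, there are at most $\#W_c$ choices for $\varphi$.
\end{proof}

\begin{theorem}\label{thm:ample}
The space $N$ is a quasi-projective scheme over $\ZZ$. A positive power of $\I$ descends to an ample line bundle on $N$. In particular, $N\otimes\ZZ[\frac12]$ is quasi-affine.
\end{theorem}
\begin{proof}
Choose sections of some $\cO_P(n)$ that define an immersion $P\to\PP^r_\ZZ$, and let $\alpha_0,\dots,\alpha_r$ be their pullbacks to $\N'$. The norm of $\sum u_i\alpha_i$ along $\N'\to\N$ is a quadratic form in indeterminates $u_i$, with coefficients in $H^0(\N,\I^{\otimes2n})$. At a geometric point it is the product of the nonzero linear forms attached to the two preimages, counted with multiplicity.

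So the coefficients define a morphism from $\N$, hence from $N$, to a projective space. By unique factorization and Proposition \ref{prop:toP}, this morphism is quasi-finite on $N$. It is separated, so it is quasi-affine by Zariski's main theorem. Hence $N$ is a quasi-projective scheme and the pullback of $\cO(1)$ is ample. On $\N$ this pullback is $\I^{\otimes2n}$. The section $(a\eps)^{\otimes 2n}$ descends to $N$ and trivializes it over $\ZZ[\frac12]$.
\end{proof}

\subsection{The fibers over $\Spec\ZZ$}
Let $N^\theta\subseteq N_k$ be the locus of surfaces of type $\theta$.

\begin{proposition}\label{prop:strata}
The stack $\N$ is flat and a local complete intersection over $\ZZ$, with fibers of pure dimension $10$. It is smooth over $\ZZ$ wherever $h^0(\Theta_Y)=0$. Moreover:
\begin{enumerate}
\item $N^\theta$ has pure dimension $n_\theta$.
\item The class $\varphi(c)$ is ample at every generic point of $N^\theta$.
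\item Let $A,A'$ be irreducible components of $N^\theta$. For general $(Y,\varphi)\in A$ there is $(Y',\varphi')\in A'$ with $(Y,\varphi(c))\cong(Y',\varphi'(c))$.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider the open part of $Z^\theta$ where stabilisers are finite and the map to $P_k$ is defined. Let $P^\theta$ be the closure of its image. By Lemma \ref{lem:bertini}, $P^\theta$ is irreducible of dimension at most $n_\theta$, and the points with singular quotient map to a subset of dimension less than $n_\theta$. By Proposition \ref{prop:toP}, we get $\dim N^\theta\leq n_\theta$, and the locus in $N^\theta$ where $\varphi(c)$ is not ample has dimension less than $n_\theta$. In particular $\dim\N_k\leq10$.

Let $(Y,\varphi)$ be a point over $k=\overline\FF_p$, and let $\Lambda$ be the Witt ring of $k$. By (E3), $(Y,\varphi)$ and $Y$ have the same deformations. By (E2), the miniversal deformation ring has the form
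\[\Lambda[[t_1,\dots,t_{10+2d}]]/(g_1,\dots,g_d).\]
A miniversal chart is smooth over the stack of relative dimension $h^0(\Theta_Y)=d$. So modulo $p$ this ring has dimension at most $10+d$. Therefore $p,g_1,\dots,g_d$ is a regular sequence. This proves the assertions on $\N$ at all closed points, hence everywhere.

The loci $N^\theta$ are open in $N_k$, except for the supersingular one. As $ab=0$ for $p=2$, that one is locally the zero set of the single function $a+b$ on $\N_k$. Together with the upper bounds, this gives (1) and (2). By (1), the preimages of $A$ and $A'$ in $\N'_k$ both have dense constructible image in $P^\theta$. Now (3) follows from Proposition \ref{prop:toP}.
\end{proof}

Let $U_i\subseteq N$ be the open subset where the marking $\varphi s_i$ is ample as well. The rule $(Y,\varphi)\mapsto(Y,\varphi s_i)$ makes sense in families and defines an involution $\sigma_i$ of $U_i$. The only root hyperplane separating $v$ from $s_iv$ is $e_i^\perp$. So $D_i:=N\setminus U_i$ is the locus where $\varphi(e_i)$ is the class of a smooth rational curve. We give $D_i$ its reduced structure.

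\begin{lemma}\label{lem:unnodal}
The generic points of $N^\theta$ lie in every $U_i$, and the corresponding surfaces are geometrically unnodal.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the set of these generic points. The involution $\sigma_i$ preserves the type, so it preserves $\Sigma\cap U_i$. For $i\neq9$ we have $c.e_i=0$, hence $\Sigma\subseteq U_i$ by Proposition \ref{prop:strata}(2).

Suppose that $(Y,\varphi)\in\Sigma$ lies in $D_9$. Then $(Y,\varphi s_8)\in\Sigma$. The class $\varphi s_8(e_9)=\varphi(e_8+e_9)$ has intersection $-1$ with the curve $\varphi(e_9)$, so it is not the class of an irreducible curve. Hence $(Y,\varphi s_8)\in U_9$, and $(Y,\varphi s_8s_9)\in\Sigma$. But $s_8s_9(e_8)=e_9$, so this last point lies in $D_8$, a contradiction.

Thus every $\sigma_i$ is defined on $\Sigma$ and preserves it. So all markings of $Y$ are ample for $(Y,\varphi)\in\Sigma$, and $Y$ is unnodal.
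\end{proof}

\begin{corollary}\label{cor:normal}
The stack $\N$ and the scheme $N$ are normal and flat over $\ZZ$. Each $D_i$ is the closure of $(D_i)_\QQ$.
\end{corollary}
\begin{proof}
The generic points of $\N_k$ are unnodal and not supersingular. By (E2) and Proposition \ref{prop:strata}, $\N$ is smooth over $\ZZ$ at these points and along $\N_\QQ$. So $\N$ is normal by Serre's criterion. Normality and flatness over $\ZZ$ pass to the coarse space.

A smooth rational curve on an Enriques surface has normal bundle $\cO(-2)$, with $h^0=0$ and $h^1=1$. Hence, in any deformation of the surface, the curve deforms over a closed subscheme defined by one equation \cite[Theorem I.2.10]{Kol96}. So every component of $D_i$ has codimension at most one in $N$. A component lying over a prime $p$ would be a component of $N\otimes\FF_p$. Lemma \ref{lem:unnodal} excludes this.
\end{proof}

\section{The action of $O(E_{10}\otimes\FF_2)$}\label{sect:action}
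In this section we extend the $\sigma_i$ to all of $N$. Let $\varphi$ be any marking of $Y/k$. By (E1) there is a unique $w\in W(Y)$ for which $w\varphi$ is ample. We write $[Y,\varphi]\in N(k)$ for the point $(Y,w\varphi)$. Then
\begin{equation}\label{eq:action}
[Y,\varphi]\cdot g=[Y,\varphi g]
\end{equation}
is a right action of $W$ on the \emph{set} $N(k)$, and the stabiliser of $[Y,\varphi]$ is $\varphi^{-1}G_Y\varphi$. The reflection $s_i$ acts as $\sigma_i$ on $U_i(k)$. It acts trivially on $D_i(k)$, because there $\varphi s_i\varphi^{-1}\in W(Y)$.

\begin{lemma}\label{lem:complex}
The scheme $N$ is integral. The $\sigma_i$ extend to automorphisms of $N_\QQ$ which restrict to the identity on $(D_i)_\QQ$. They define an action of $\Wbar$ on $N_\QQ$.
\end{lemma}
\begin{proof}
We use the complex theory in the form of \cite[Theorem 8.5 and Section 9]{BG24}. The period map is a bijection from $N(\CC)$ onto a normal irreducible variety, an open subset of an arithmetic quotient of the period domain. The group $\Wbar$ acts holomorphically on this variety. Replacing $\varphi$ by $\varphi g$ moves the period by $\overline g$. Replacing $\varphi$ by $w\varphi$ with $w\in W(Y)$ does not change it, since $w$ lifts to a Hodge isometry of the K3 cover. So the action of $\Wbar$ corresponds to \eqref{eq:action}.

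The period map is a holomorphic bijection of normal complex spaces, hence biholomorphic. Thus $N_\CC$ is irreducible, and $N$ is integral by Corollary \ref{cor:normal}. The rational map $\sigma_i$ extends holomorphically to $N_\CC$. It is therefore regular on $N_\CC$, and hence on $N_\QQ$. The remaining assertions can be checked on complex points.
\end{proof}

\begin{theorem}\label{thm:action}
There is an action of $\Wbar$ on the $\ZZ$-scheme $N$ which is given by \eqref{eq:action} on geometric points. The marking $\varphi$ identifies the stabiliser of $[Y,\varphi]$ with the Vinberg group $\Gbar_Y$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:ample}, a power of the section $a\eps$ of $\I$ defines an ample effective Cartier divisor $E$ on $N$, supported over the prime $2$. This section does not depend on the marking, so $\sigma_i$ preserves $E|_{U_i}$.

By Lemma \ref{lem:complex}, $\Wbar$ acts on the function field $K$ of $N$. By Lemma \ref{lem:unnodal}, every point of codimension one lies in $N_\QQ$ or in $U_i$. Hence $\sigma_i$ permutes the valuations of the prime divisors of $N$, and it respects their coefficients in $E$. As $N$ is normal, $\Wbar$ preserves $H^0(N,\cO(mE))\subseteq K$ for all $m$.

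Choose $m$ and finitely many sections of $\cO(mE)$ that define an immersion. Their $\Wbar$-translates span a free $\ZZ$-module of finite rank. It gives an immersion $j\colon N\to\PP^r_\ZZ$ and a linear action of $\Wbar$ on $\PP^r_\ZZ$. If $\hat s_i$ denotes the automorphism of $\PP^r_\ZZ$ given by $s_i$, then $\hat s_i\circ j=j\circ\sigma_i$ on $U_i$ and on $N_\QQ$. In particular $\hat s_i\circ j=j$ on $(D_i)_\QQ$. By Corollary \ref{cor:normal} this equality holds on all of $D_i$. Therefore
\[\hat s_i(j(N))=j(U_i)\cup j(D_i)=j(N).\]
Since $j(N)$ is a reduced subscheme, the action of $\Wbar$ restricts to $N$. The generator $s_i$ acts as $\sigma_i$ on $U_i$ and trivially on $D_i$. So the action agrees with \eqref{eq:action}, and the claim on stabilisers follows.
\end{proof}

\begin{remark}\label{rem:congruence}
Since \eqref{eq:action} factors through $\Wbar$, the group $G_Y$ contains the $2$-congruence subgroup for every $Y/k$. This recovers the inclusion proved in \cite{BG24} for $p\neq2$ and in \cite[Theorem 3.4]{BMS26} in general. Unlike ours, the proof in \cite{BMS26} does not rely on a Torelli theorem.
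\end{remark}

\section{Monodromy and general Enriques surfaces}\label{sect:monodromy}
It remains to rule out that $N\to N/\Wbar$ is ramified along a whole component of a fiber. We do this by computing the stabilisers of the components.

\begin{lemma}\label{lem:small}
If $Y$ is unnodal, then $\Gbar_Y$ does not contain $\Omega$.
\end{lemma}
\begin{proof}
Otherwise $\aut(Y)=G_Y$ has index at most $2$ in $W$, by Remark \ref{rem:congruence}. Write $S_Y=\langle f_1,f_2\rangle\oplus E_8$ with half fibers $f_1,f_2$. Let $B\subseteq\Aut(Y)$ be the subgroup fixing $f_1$ and $f_2$. It is finite, because $O(E_8)$ is finite and so is the kernel of $\Aut(Y)\to\aut(Y)$, by Lemma \ref{lem:coarse}. Its image in $W(E_8)$ has index at most $2$, so it contains the alternating group $\mathfrak A_9\subseteq W(A_8)$.

The fibration given by $f_1$ is elliptic, since a quasi-elliptic fibration on an Enriques surface has reducible fibers. The subgroup of $B$ acting trivially on the base acts faithfully on a smooth curve of genus one, so it is solvable. Hence the simple group $\mathfrak A_9$ is a subquotient of a finite subgroup of $\mathrm{PGL}_2(k)$. This is impossible: finite $3$-subgroups of $\mathrm{PGL}_2(k)$ are abelian, and the Sylow $3$-subgroups of $\mathfrak A_9$ are not.
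\end{proof}

Let $N^{\mathrm{fr}}\subseteq N$ be the open subscheme on which $\Wbar$ acts freely. Its geometric points are the $[Y,\varphi]$ with $\Gbar_Y=1$.

\begin{theorem}\label{thm:monodromy}
For every type $\theta$, the set $N^{\mathrm{fr}}$ is dense in $N^\theta$. If $\theta$ is not the supersingular type, then $N^\theta$ is irreducible.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:strata}(3), $\Wbar_c$ permutes the irreducible components of $N^\theta$ transitively. Let $A$ be one of them and $\Gamma\subseteq\Wbar$ its stabiliser. Then $\Wbar=\Gamma\,\Wbar_c$. As $\Wbar_c$ fixes $\overline c$, the group $\Gamma$ is transitive on the $527=17\cdot31$ nonzero isotropic vectors. By Lemma \ref{lem:group}, $\Gamma$ contains $\Omega$.

The subgroup fixing $A$ pointwise is normal in $\Gamma$, so it is trivial or contains $\Omega$. By Theorem \ref{thm:action}, it is the Vinberg group of the surface at the geometric generic point of $A$. By Lemmas \ref{lem:unnodal} and \ref{lem:small} it is trivial. This proves the first claim.

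Suppose that $\theta$ is not supersingular. Then there is a nodal surface $Y$ of type $\theta$ with $h^0(\Theta_Y)=0$. Indeed, by (E2) we can take a surface of type I in \cite{Mar19b} if $p\neq2$ or $\theta$ is ordinary. For the classical type in characteristic two we can take one of the nodal surfaces of \cite{KK15}, whose canonical covers are normal.

Not all markings of $Y$ are ample. So there are an ample marking $\varphi$ and an index $i$ such that $\varphi s_i$ is not ample. The point $[Y,\varphi]\in D_i$ is fixed by $\overline s_i$. It lies on only one component $A$, because $\N_k$ is smooth there. Hence the stabiliser of $A$ contains $\overline s_i$ as well as $\Omega$, and equals $\Wbar$. By transitivity $A=N^\theta$.
\end{proof}

\section{Forgetful maps and their ramification}\label{sect:forgetful}
In this section we pass to quotients of $N$ and prove the results of the introduction.

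\begin{definition}
Let $h\in C\cap E_{10}$. A \emph{numerically $h$-quasi-polarized family} is a family of Enriques surfaces $Y\to S$ with a section $H$ of $\Num_{Y/S}$ which, on each geometric fiber, is nef and equal to $\varphi(h)$ for some marking $\varphi$. Let $\mathcal F_h(S)$ be the set of isomorphism classes of such families.
\end{definition}

The cases $h=e$ and $h=0$ give the functors of Theorem \ref{thm:main}. A \emph{coarse moduli scheme} of $\mathcal F_h$ is a scheme $\M$ with a natural transformation $\mathcal F_h\to\M$ which is bijective on geometric points and initial among natural transformations to schemes. Since $N$ is quasi-projective, the quotient
\[\M_{En,h}:=N/\Wbar_h\]
exists as a scheme. In particular $\M_{En,v}=N$, and we set $\M_{En}:=\M_{En,0}=N/\Wbar$.

\begin{theorem}\label{thm:moduli}
The scheme $\M_{En,h}$ is the coarse moduli scheme of $\mathcal F_h$.
\end{theorem}
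\begin{proof}
Let $(Y,H)\in\mathcal F_h(k)$. Choose a marking with $\varphi(h)=H$, and $w\in W(Y)$ with $w\varphi$ ample. Then $wH$ is nef, so $wH=H$ by (E1). Hence $H$ is the image of $h$ under an ample marking. By (E3) and the openness of ampleness, any family in $\mathcal F_h(S)$ therefore lifts to $\N$ \'etale locally on $S$. Two lifts differ locally by some $g\in W_h$.

Consider the open substack of $\N$ where $\varphi g$ is ample. The two morphisms from it to $N$ given by $(Y,\varphi g)$ and by $[Y,\varphi]\cdot\overline g$ agree on geometric points. Since $\N$ is reduced and $N$ is separated, they are equal. So the local lifts glue to a morphism $S\to\M_{En,h}$. This defines $\mathcal F_h\to\M_{En,h}$.

It is surjective on geometric points. Suppose that $\varphi,\varphi'$ are ample and $[Y',\varphi']=[Y,\varphi g]$ with $g\in W_h$. Then $(Y',\varphi')\cong(Y,w\varphi g)$ for some $w\in W(Y)$. The class $w\varphi(h)$ is nef, so it equals $\varphi(h)$. Thus $(Y',\varphi'(h))\cong(Y,\varphi(h))$, which proves injectivity.

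Finally, a natural transformation from $\mathcal F_h$ to a scheme $M'$ gives $\N\to M'$, and hence $N\to M'$. By the above this morphism is $\Wbar_h$-invariant on geometric points. It is therefore invariant, because $N$ is reduced. So it factors uniquely through $N/\Wbar_h$. The factorization recovers the given transformation, since all families lift locally to $\N$.
\end{proof}

For $(Y,H)\in\mathcal F_h(k)$, let $\Wbar_H$ be the image in $O(S_Y\otimes\FF_2)$ of the stabiliser of $H$ in $O(S_Y)$. The next theorem extends the formulas for the degree and the ramification degrees in \cite[Theorem 9.2]{BG24} from $\CC$ to $\ZZ$.

\begin{theorem}\label{thm:branch}
Consider the forgetful map $\cP^h_0\colon\M_{En,h}\to\M_{En}$.
\begin{enumerate}
\item It is finite of degree $[\Wbar:\Wbar_h]$, and \'etale over an open subset which is dense in every fiber of $\M_{En}\to\Spec\ZZ$.
\item Both $\cP^h_0$ and $\cP^h_0\otimes k$ have ramification degree
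\[r_H=\left[\Gbar_Y:\Gbar_Y\cap\Wbar_H\right]\]
at the point $[Y,H]\in\M_{En,h}(k)$.
\item For every $Y/k$, the sum of the $r_H$ over the points above $[Y]$ is $[\Wbar:\Wbar_h]$.
\end{enumerate}
\end{theorem}
\begin{proof}
1) The map is $N/\Wbar_h\to N/\Wbar$, so it is finite. Over $\M^{\mathrm{fr}}:=N^{\mathrm{fr}}/\Wbar$ it is \'etale of degree $[\Wbar:\Wbar_h]$. This open subset is dense in every fiber by Theorem \ref{thm:monodromy}.

2) Let $x=[Y,\varphi]$, where $\varphi$ is ample and $\varphi(h)=H$. Let $J\subseteq\Wbar$ be the stabiliser of $x$, and $N_x$ the strict henselization of $N$ at $x$. The strict henselization of $\cP^h_0$ at $[Y,H]$ is
\begin{equation}\label{eq:local}
N_x/(J\cap\Wbar_h)\to N_x/J.
\end{equation}
Over the preimage of $\M^{\mathrm{fr}}$, the map $N_x\to N_x/J$ is a $J$-torsor. So \eqref{eq:local} is \'etale of degree $[J:J\cap\Wbar_h]$ there. By Theorem \ref{thm:action} this index is $r_H$. The strict henselization of $\cP^h_0\otimes k$ is a base change of \eqref{eq:local}. In both cases the generic points of the target lie over $\M^{\mathrm{fr}}$, by (1).

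3) The preimage of $[Y]$ in $N(k)$ is $J\backslash\Wbar$. So the points of $\M_{En,h}$ above $[Y]$ correspond to the $J$-orbits on $\Wbar/\Wbar_h$. By (2), the ramification degrees are the lengths of these orbits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The scheme $N$ has the properties listed in (a) by Theorem \ref{thm:ample}, Proposition \ref{prop:strata}, Corollary \ref{cor:normal} and Lemma \ref{lem:complex}. They pass to quotients by finite groups, so (a) follows from Theorem \ref{thm:moduli}. Part (b) follows from Theorems \ref{thm:action} and \ref{thm:monodromy}. The fiber $N_k$ has pure dimension $10$, and its supersingular locus has dimension $9$. By Theorem \ref{thm:monodromy} it therefore has one component for each of the other types. The finite surjection $N_k\to\M_{En,h}\otimes k$ preserves types, which gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Proposition \ref{prop:main}]
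Apply Theorem \ref{thm:general} with $h=e$ and $h=0$, and Theorem \ref{thm:branch} with $h=e$. For a half fiber $f$, the group $\Wbar_f$ is the full stabiliser of $\overline f$ and has index $527$. Hence $r_f=\#(\Gbar_Y\cdot\overline f)$, and these numbers add up to $527$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:general}]
By Theorem \ref{thm:monodromy}, $\Gbar_Y=1$ on a dense open subset of the locus of each type. The reflection in a root is nontrivial modulo $2$, so such a surface is unnodal. By Remark \ref{rem:congruence}, $\aut(Y)=G_Y$ is the $2$-congruence subgroup. All genus one fibrations of $Y$ are elliptic and have $r_f=1$.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} cannot be strengthened to say that $\cP^e_0$ is flat, even over $\CC$. The unnodal locus is open, being the complement of the image of the $D_i$. By \cite{Mar19a}, unnodal complex surfaces with $\Gbar_Y\neq1$ exist, and they form a subset of codimension at least $5$. Such a surface has a fibration with $r_f>1$, since the isotropic vectors span $S_Y\otimes\FF_2$. So near $[Y]$ the branch locus is nonempty and contains no divisor. The branch locus of a finite flat, generically \'etale morphism is a divisor, cut out by the discriminant.
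\end{remark}

\begin{thebibliography}{KMY18}

\bibitem[BP83]{BP83} W. Barth and C. Peters, \emph{Automorphisms of Enriques surfaces}, Invent. Math. 73 (1983).

\bibitem[BM76]{BM76} E. Bombieri and D. Mumford, \emph{Enriques' classification of surfaces in char.~$p$, III}, Invent. Math. 35 (1976).

\bibitem[Bor96]{Bor96} R. Borcherds, \emph{The moduli space of Enriques surfaces and the fake monster Lie superalgebra}, Topology 35 (1996).

\bibitem[BG24]{BG24} S. Brandhorst and V. Gonz\'alez-Alonso, \emph{527 elliptic fibrations on Enriques surfaces}, arXiv:2408.00306.

\bibitem[BMS26]{BMS26} S. Brandhorst, G. Martin and T. Schnieders, \emph{The cone conjecture for Enriques surfaces in any characteristic}, arXiv:2604.05827.

\bibitem[BHR13]{BHR13} J. Bray, D. Holt and C. Roney-Dougal, \emph{The maximal subgroups of the low-dimensional finite classical groups}, LMS Lecture Note Series 407, Cambridge University Press, 2013.

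\bibitem[CDL25]{CDL25} F. Cossec, I. Dolgachev and C. Liedtke, \emph{Enriques surfaces I}, Springer, 2025.

\bibitem[EHS12]{EHS12} T. Ekedahl, J. M. E. Hyland and N. I. Shepherd-Barron, \emph{Moduli and periods of simply connected Enriques surfaces}, arXiv:1210.0342.

\bibitem[ES04]{ES04} T. Ekedahl and N. I. Shepherd-Barron, \emph{On exceptional Enriques surfaces}, arXiv:math/0405510.

\bibitem[KK15]{KK15} T. Katsura and S. Kond\=o, \emph{A 1-dimensional family of Enriques surfaces in characteristic 2 covered by the supersingular K3 surface with Artin invariant 1}, Pure Appl. Math. Q. 11 (2015).

\bibitem[KMY18]{KMY18} S. Kawaguchi, S. Mukai and K.-I. Yoshikawa, \emph{Resultants and the Borcherds $\Phi$-function}, Amer. J. Math. 140 (2018).

\bibitem[KM97]{KM97} S. Keel and S. Mori, \emph{Quotients by groupoids}, Ann. of Math. 145 (1997).

\bibitem[Kin94]{Kin94} A. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford 45 (1994).

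\bibitem[Kol96]{Kol96} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Lie15]{Lie15} C. Liedtke, \emph{Arithmetic moduli and lifting of Enriques surfaces}, J. Reine Angew. Math. 706 (2015).

\bibitem[Mar19a]{Mar19a} G. Martin, \emph{Automorphisms of unnodal Enriques surfaces}, arXiv:1908.00049.

\bibitem[Mar19b]{Mar19b} G. Martin, \emph{Enriques surfaces with finite automorphism group in positive characteristic}, Algebr. Geom. 6 (2019).

\bibitem[MM64]{MM64} T. Matsusaka and D. Mumford, \emph{Two fundamental theorems on deformations of polarized varieties}, Amer. J. Math. 86 (1964).

\bibitem[Oda12]{Oda12} Y. Odaka, \emph{The Calabi conjecture and K-stability}, Int. Math. Res. Not. (2012).

\bibitem[Pap08]{Pap08} G. Pappas, \emph{Grothendieck--Riemann--Roch and the moduli of Enriques surfaces}, Math. Res. Lett. 15 (2008).

\bibitem[Ray70]{Ray70} M. Raynaud, \emph{Sp\'ecialisation du foncteur de Picard}, Publ. Math. IH\'ES 38 (1970).

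\bibitem[Sch23]{Sch23} S. Schr\"oer, \emph{There is no Enriques surface over the integers}, Ann. of Math. 197 (2023).

\bibitem[Ses77]{Ses77} C. S. Seshadri, \emph{Geometric reductivity over arbitrary base}, Adv. Math. 26 (1977).

\bibitem[She17]{She17} N. I. Shepherd-Barron, \emph{Weyl group covers for Brieskorn's resolutions in all characteristics and the integral cohomology of $G/P$}, arXiv:1711.10439.

\bibitem[TO70]{TO70} J. Tate and F. Oort, \emph{Group schemes of prime order}, Ann. Sci. \'Ecole Norm. Sup. 3 (1970).

\end{thebibliography}
\end{document}
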